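# A sharp delay-ratio threshold for super-critical Hopf bifurcation in Dual congestion control schemes with many delays

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the first Hopf bifurcation of the Fair dual congestion control algorithm at a link shared by any number of flows with different round-trip times. Its type was previously examined for two flows, using plots and numerical continuation, and the evidence favored Proportional fairness. We prove that there is a constant $\rho_*$, with $2.5<\rho_*<2.55$, such that the bifurcation is super-critical whenever the ratio of the largest to the smallest round-trip time is below $\rho_*$. This holds for any number of flows, any weights and every $\alpha$-fair allocation. The constant is sharp for each of these notions of fairness, and is the minimum in an explicit two-delay problem. We also prove that Proportional fairness is super-critical for every symmetric delay distribution, which includes all two-flow systems, but can be sub-critical with three flows. For two TCP fair flows we find infinitely many sub-critical windows, around the delay ratios $3,7,11,\dots$. Finally, we prove that the Delay dual algorithm can be sub-critical.

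## 1. Introduction

In a dual congestion control algorithm, a link sets a price and the sources respond after a round-trip time [1, 2]. If the gain is too large, these delays destabilize the equilibrium through a Hopf bifurcation. A super-critical bifurcation produces a small stable limit cycle. A sub-critical one produces an unstable cycle while the equilibrium is still locally stable. A designer would therefore like conditions that guarantee the super-critical case.

With a single delay, Raina [3] showed that the Fair dual and the Delay dual are super-critical. Abuthahir and Raina [4] considered two flows with different delays. For Proportional fairness they derived the first Lyapunov coefficient and read its sign from a plot. For TCP fairness and the Delay dual they found sub-critical examples numerically. On this evidence they recommended Proportional fairness.

The Fair dual is equivalent to the delayed logistic equation. For one delay, the direction of its bifurcations is known; see Balázs and Röst [5]. The two-delay logistic equation was studied in [6, 7], and related two-delay equations in [8, 9]. General formulas for the Lyapunov coefficient are classical [10, 11, 12]. For arbitrary delay distributions there are sharp results on linear stability, such as that of Bernard and Crauste [13]. We borrow from that setting the idea of reducing to two delays. We know of no earlier bound on the spread of the delays that fixes the type of the bifurcation for all distributions.

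Our main result, Theorem 4, gives the sharp bound of this kind. The Lyapunov coefficient is a non-linear function of the delay distribution. We show that, in the relevant range, moving all the traffic to the two extreme delays preserves sub-criticality. Theorems 5–7 then prove the three findings of [4] and extend the first two. They also show that the advantage of Proportional fairness disappears with three flows.

Section 2 presents the models, Section 3 locates the first loss of stability, and Section 4 determines its type. Section 5 summarizes. The technical estimates are in the Appendix. No simulations are used: all decimals are rounded values of, or bounds on, elementary functions at stated points. Angles quoted in degrees enter formulas in radians.

## 2. Models

### 2.1 Fair dual

Suppose that $N$ flows, with round-trip times $\tau_i>0$ and weights $w_i>0$, share a link of capacity $C$. The price $p>0$ satisfies

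$$
\dot p(t)=\eta\kappa\,p(t)\Big(\sum_{i=1}^N\Big(\frac{w_i}{p(t-\tau_i)}\Big)^{1/\alpha}-C\Big).
$$

Here $\kappa,\alpha>0$, and $\eta$ is the bifurcation parameter of [3, 4]. Proportional fairness is $\alpha=1$, $w_i=1$. TCP fairness is $\alpha=2$, $w_i=\tau_i^{-2}$.

Let $p^*$ and $x_i^*$ be the equilibrium price and rates. The substitution $y=\alpha^{-1}\ln(p^*/p)$ gives

$$
\dot y(t)=-k\int\big(e^{y(t-s)}-1\big)\,d\mu(s),\qquad k=\frac{\eta\kappa C}{\alpha},\qquad \mu=\sum_i\frac{x_i^*}{C}\,\delta_{\tau_i}. \tag{1}
$$

Thus fairness affects the type of the bifurcation only through the distribution $\mu$ of traffic over the delays.

We allow $\mu$ to be any probability measure with compact support in $(0,\infty)$. We write $\tau_{\min}$ and $\tau_{\max}$ for the ends of its support, and $\rho=\tau_{\max}/\tau_{\min}$.

### 2.2 Delay dual

The two-flow model of [4] is

$$
\dot p(t)=\eta\kappa\Big(D_{max}e^{-\alpha_sp(t-\tau_1)/\tau_1}+D_{max}e^{-\alpha_sp(t-\tau_2)/\tau_2}-C\Big),\qquad C<2D_{max}.
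$$

Measure time in units of $\tau_1$, and put $\rho=\tau_2/\tau_1>1$, $r=1/\rho$ and $y=\alpha_s(p^*-p)/\tau_1$. Then

$$
\dot y(t)=-k\Big(e^{y(t-1)}-1+\xi\big(e^{ry(t-\rho)}-1\big)\Big), \tag{2}
$$

where $k=\eta\kappa\alpha_sx_1^*$ and $\xi=x_2^*/x_1^*>1$. As $C\uparrow2D_{max}$, we have $p^*\downarrow0$ and $\xi\downarrow1$.

## 3. Local stability analysis

The characteristic function of (1) is $\Delta(\lambda)=\lambda+k\int e^{-\lambda s}d\mu(s)$. Define

$$
X(\omega)=\int\cos\omega s\,d\mu,\qquad S(\omega)=\int\sin\omega s\,d\mu .
$$

Call $\omega>0$ a *crossing* if $X(\omega)=0<S(\omega)$. Then $i\omega$ is a root at the gain $k=\omega/S(\omega)\ge\omega$, and all imaginary roots arise in this way.

Roots with $\operatorname{Re}\lambda\ge0$ satisfy $|\lambda|\le k$, and there are none when $k\tau_{\max}<\pi/2$. So the equilibrium is locally stable for $k<k_c$, where $k_c$ is the least gain of a crossing.

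At a crossing, let $\nu$ be the image of $\mu/S(\omega)$ under $s\mapsto\theta=\omega s$. This positive measure is *balanced*, meaning that $\int e^{i\theta}d\nu=i$. Also $k=\omega\,\nu(\mathbb R)$. For any balanced measure, set

$$
\begin{aligned}
A&=-\int\cos2\theta\,d\nu, & B&=\int\sin2\theta\,d\nu,\\
P&=\int\theta\sin\theta\,d\nu, & M&=\int(\sin\theta-\theta\cos\theta)\,d\nu .
\end{aligned}
$$

Differentiation gives

$$
\Delta'(i\omega)=M+iP,\qquad X'(\omega)=-\frac{SP}{\omega},\qquad k\operatorname{Re}\frac{d\lambda}{dk}=\frac{\omega P}{M^2+P^2}. \tag{3}
$$

The loss of stability is *regular* if $k_c$ is attained at exactly one crossing $\omega_0$, and $P>0$ there. A simple pair of roots then crosses the axis transversally, and all other roots have negative real part. Crossings of bounded gain lie in a compact set. Hence, for finitely many delays, regularity persists under small changes of the delays and weights, and $\omega_0$ varies continuously.

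### 3.1 Bounded delay ratio

**Theorem 1.** *If $\rho\le2.55$, then $X$ has exactly one zero $\omega_0$ in $(0,\pi/(2\tau_{\min})]$. The loss of stability is regular and occurs at $\omega_0$.*

*Proof.* Scale time so that $\tau_{\min}=1$. A zero exists because $X(0)=1$ and $X(\pi/2)\le0$.

Let $\omega\le\pi/2$ be any zero. The phases $\omega s$ lie in $[\omega,2.55\omega]$. This interval has length less than $\pi$ and midpoint $c\in(0,\pi)$. Therefore

$$
S\sin c=\int\cos(\omega s-c)\,d\mu>0,
$$

and $\omega$ is a crossing. Result III in the Appendix gives $P>0$ and $k=\omega\,\nu(\mathbb R)<2$. By (3), $X'<0$ at every such zero, so the zero is unique.

It remains to show that every other crossing has $k\ge2$. This is clear if $\omega\ge2$. If $\pi/2<\omega<2$, then $X(\omega)=0$ forces $2.55\omega\ge3\pi/2$, so $\omega>1.84$. The phases then lie in $[1.84,5.1]$, where $\sin\theta+\cos\theta<0.8$. Thus $S=S+X<0.8$ and $k>2$. ∎

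### 3.2 Proportional fairness

Two Proportionally fair flows give a symmetric $\mu$. The stability boundary of symmetric distributions is known [14]. We include the short argument because we need regularity.

**Theorem 2.** *If $\mu$ is symmetric about $\bar\tau$, the loss of stability is regular and $\omega_0=\pi/(2\bar\tau)$.*

*Proof.* Put $u=\omega_0(s-\bar\tau)\in(-\pi/2,\pi/2)$. The function $e^{i\omega\bar\tau}\int e^{-i\omega s}d\mu$ is real, so every crossing is an odd multiple $n\omega_0$. We have $X(\omega_0)=0$ and $S(\omega_0)=\int\cos u\,d\mu>0$. For odd $n\ge3$, the inequality $|\cos nu|<n\cos u$ gives $S(n\omega_0)<nS(\omega_0)$. Hence $\omega_0$ alone has the least gain. By symmetry, $P=\pi/2$. ∎

### 3.3 TCP fairness

For two TCP fair flows, scale time so that $\tau_1=1$ and $\tau_2=\rho>1$. With $r=1/\rho$, we have $\mu=(\delta_1+r\delta_\rho)/(1+r)$. Let $\mathcal N=\{3,7,11,\dots\}$. The next result gives analytically the Hopf boundary that was traced numerically in [4].

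**Theorem 3.** *The function $\rho\cos\omega+\cos\rho\omega$ has exactly one zero $\omega_0$ in $(0,\pi)$. It is the only crossing of least gain, and*

$$
k_c=\frac{(\rho+1)\,\omega_0}{\rho\sin\omega_0+\sin\rho\omega_0}.
$$

*The loss of stability is regular if and only if $\rho\notin\mathcal N$.*

*Proof.* Choose $n\in\mathcal N$ with $|\rho-n|\le2$. Write $\omega=\pi/2+\chi$ and $\rho\omega=n\pi/2+\phi$. For $\omega\in(0,\pi)$, the equation $X=0$ is equivalent to

$$
\chi=\arcsin(r\sin\phi),\qquad \phi-\rho\arcsin(r\sin\phi)=\tfrac\pi2(\rho-n). \tag{4}
$$

Note that $\cos\chi\ge|\cos\phi|$, with equality only if $\sin\phi=0$. The left side of the second equation is odd in $\phi$ and has derivative $1-\cos\phi/\cos\chi$, so it is strictly increasing. There is therefore a unique solution. It lies in $[-\pi,\pi]$, is continuous in $\rho$, and has the sign of $\rho-n$.

Put $\hat S=\cos\chi-r\cos\phi>0$. Substitution gives

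$$
\begin{aligned}
A&=\frac{(1+r)(1-2r\sin^2\phi)}{\hat S}, & B&=-\frac{2r\sin\phi\,(\cos\chi+\cos\phi)}{\hat S},\\
P&=\frac{\omega_0(\cos\chi-\cos\phi)}{\hat S}, & M&=1-\frac{\omega_0(1-r)\sin\phi}{\hat S}.
\end{aligned} \tag{5}
$$

Thus $P>0$ unless $\phi=0$, that is, unless $\rho=n$.

For $\rho\le5/2$, Theorem 1 shows that $\omega_0$ alone has the least gain. For $\rho>5/2$, we have $\omega_0<2$ and $S(\omega_0)\ge(1-r)/(1+r)>3/7$, so its gain is below $2\pi$. At any zero of $X$ we have $|\sin\omega|\ge|\sin\rho\omega|$, so $S$ has the sign of $\sin\omega$. All other crossings therefore have $k\ge\omega>2\pi$. ∎

## 4. Hopf bifurcation analysis

Suppose that the loss of stability in (1) is regular. Substitute $k\int e^{-i\omega_0s}d\mu=-i\omega_0$ and $k\int e^{-2i\omega_0s}d\mu=-\omega_0(A+iB)$ into Result I. This gives

$$
c_1=-\frac{i\omega_0}{M+iP}\cdot\frac{A+i(B-1)}{A+i(B-2)},\qquad 
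\operatorname{Re}c_1=-\frac{\omega_0\,\Lambda}{(M^2+P^2)\big(A^2+(2-B)^2\big)},
$$

where

$$
\Lambda=\Lambda(\nu)=P\big(A^2+(1-B)(2-B)\big)-AM. \tag{6}
$$

**The bifurcation is super-critical if $\Lambda>0$ and sub-critical if $\Lambda<0$.** For one delay, $\Lambda=3\pi/2-1$. For two equal weights, $\Lambda S^2$ is the bracket in the expression for $\operatorname{Re}c_1$ in [4, Section 4.1].

### 4.1 Arbitrary fairness and arbitrarily many flows

Let $0<\theta_1<\pi/2<\theta_2<\theta_1+\pi$. The only balanced measure on these two points is the *pair measure*

$$
\nu_{\theta_1,\theta_2}=\frac{-\cos\theta_2\,\delta_{\theta_1}+\cos\theta_1\,\delta_{\theta_2}}{\sin(\theta_2-\theta_1)}.
$$

Write $\theta_1=\pi/2+\zeta-\sigma$ and $\theta_2=\pi/2+\zeta+\sigma$, so that $|\zeta|<\sigma<\pi/2$. Put $m=\sin^2\sigma-\sin^2\zeta>0$. The pair measure has total mass $\cos\zeta/\cos\sigma$, and

$$
\begin{aligned}
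A&=\frac{(1-2m)\cos\zeta}{\cos\sigma}, & B&=\frac{2m\sin\zeta}{\cos\sigma},\\
P&=\frac\pi2+\zeta-\frac{\sigma\sin2\zeta}{\sin2\sigma}, & M&=1+\frac{2\sigma m}{\sin2\sigma}.
\end{aligned} \tag{7}
$$

So $\Lambda(\nu_{\theta_1,\theta_2})$ is an elementary function of two variables. Define

$$
\rho_*=\min\Big\{\frac{\theta_2}{\theta_1}\;:\;\theta_1<\frac\pi2<\theta_2\le2.55\,\theta_1,\quad\Lambda(\nu_{\theta_1,\theta_2})\le0\Big\}.
$$

**Theorem 4.**

*(a) The minimum exists, and $2.5<\rho_*<2.55$.*

*(b) For every $\mu$ with $\tau_{\max}/\tau_{\min}<\rho_*$, equation (1) loses stability through a super-critical Hopf bifurcation.*

*(c) For every $\rho\in(\rho_*,2.55]$, there is a two-delay distribution with ratio $\rho$ for which the bifurcation is sub-critical. For any $\alpha>0$ and any rule $w_i=w(\tau_i)>0$, such a distribution is realized by finitely many flows.*

*Proof.* (a) Take $\theta_1=73^\circ$ and $\theta_2=186.15^\circ=2.55\,\theta_1$. Then $\sigma=56.575^\circ$ and $\zeta=39.575^\circ$, and (7) gives

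$$
A=0.58577,\quad B=0.67240,\quad P=1.20682,\quad M=1.62434 .
$$

Hence $\Lambda=0.9390-0.9515<0$. By continuity, $\Lambda$ stays negative when $\theta_2$ is slightly reduced. So the set defining $\rho_*$ contains ratios below $2.55$.

By Result IV(i), all pairs in that set lie in the compact region $67^\circ\le\theta_1\le84^\circ$, $\theta_1+104^\circ\le\theta_2\le2.55\,\theta_1$. The minimum is therefore attained. The minimizer has $B>0.63$ by Result IV(i), so its ratio exceeds $2.5$ by Result III(iii).

(b) By Theorem 1, the loss of stability is regular. Its measure $\nu$ is supported in $[\omega_0\tau_{\min},\omega_0\tau_{\max}]$, with $\omega_0\tau_{\min}\le\pi/2$. Suppose that $\Lambda(\nu)\le0$. By Result IV(ii), the pair measure on the endpoints of this interval also has $\Lambda\le0$. Its ratio is below $\rho_*$, which is a contradiction.

(c) Let $(\theta_1,\theta_2)$ be a minimizer. Apply Result IV(ii) to its pair measure on the larger interval $[\theta_1,\rho\theta_1]$. This gives $\Lambda(\nu_{\theta_1,\rho\theta_1})<0$. Let $\mu$ be $\nu_{\theta_1,\rho\theta_1}$ normalized to mass one. Then $X(1)=0$ and $\tau_{\min}=\theta_1<\pi/2$, so Theorem 1 gives $\omega_0=1$. The bifurcation is therefore sub-critical.

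Finally, place $n_1$ flows at the first delay and $n_2$ flows at the second. The ratio of the two masses of $\mu$ is a fixed multiple of $n_1/n_2$, so it takes a dense set of values. Regularity and the inequality $\Lambda<0$ are open conditions. ∎

### 4.2 Proportional fairness

**Theorem 5.**

*(a) If $\mu$ is symmetric, then $\Lambda\ge\pi/2$ and the bifurcation is super-critical, whatever the delay ratio. This covers any two Proportionally fair flows, and any number of them with equally spaced delays.*

*(b) For three Proportionally fair flows with delays $\tau,\tau,\rho\tau$ and $3<\rho\le3.1$, the bifurcation is sub-critical.*

*Proof.* (a) Use the notation of Theorem 2. Symmetry gives $B=0$, $P=\pi/2$ and

$$
SA=\int\cos2u\,d\mu,\qquad SM=\int(\cos u+u\sin u)\,d\mu .
$$

For $|u|<\pi/2$ we have $\cos2u\le2\cos u-1$ and $0<\cos u+u\sin u\le\pi/2$. If $A>0$, it follows that

$$
AM\le\frac\pi2\cdot\frac{2S-1}{S^2}\le\frac\pi2 .
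$$

If $A\le0$, then $AM\le0$. In both cases $\Lambda=\frac\pi2(A^2+2)-AM\ge\pi/2$.

(b) Take $\tau=1$. The function $3X=2\cos\omega+\cos\rho\omega$ is positive on $[0,60^\circ]$ and negative at $61^\circ$. Let $\omega_0\in(60^\circ,61^\circ)$ be its first zero, and put $\psi=\rho\omega_0-\pi\in(0,9.1^\circ)$. Then $2\cos\omega_0=\cos\psi$ and $3S=2\sin\omega_0-\sin\psi>1.57$. The gain of $\omega_0$ is thus below $2.04$.

Suppose that another crossing $\omega>\omega_0$ has gain at most $2.04$. Then $\pi<\rho\omega<6.33$, so $3S(\omega)<2.05$ and $\omega<1.4$. In particular, $(\rho-1)\omega<\pi$. At every crossing,

$$
9S^2=5+4\cos\big((\rho-1)\omega\big).
$$

Hence $S(\omega)<S(\omega_0)$, and $\omega$ has a larger gain than $\omega_0$.

At $\omega_0$ we find

$$
3SP=\omega_0(2\sin\omega_0-\rho\sin\psi),\qquad SA=\sin^2\psi,
$$

$$
3S(B-1)=\sin\psi\,(1+2\cos\psi)-2\sin\omega_0\,(1-\cos\psi).
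$$

Since $0<1-\cos\psi<\sin\psi<0.16$, these give $0<P<1.1$, $0<A<0.05$ and $1<B<2$. Also $M\ge1$ by (7). The loss of stability is therefore regular, and

$$
\Lambda=A(PA-M)+P(1-B)(2-B)<0. \qquad ∎
$$

By openness, (b) persists when the two equal delays are slightly separated.

### 4.3 TCP fairness

**Theorem 6.** *Consider two TCP fair flows with delay ratio $\rho$.*

*(a) If $\operatorname{dist}(\rho,\mathcal N)\ge1/2$, the bifurcation is super-critical.*

*(b) Each $n\in\mathcal N$ has a punctured neighborhood on which it is sub-critical.*

*(c) For all large $n\in\mathcal N$, there are $d_n^-<0<d_n^+$ with the following property. For $0<|\rho-n|\le2$, the bifurcation is sub-critical if $\rho-n\in(d_n^-,d_n^+)$, and super-critical if $\rho-n\notin[d_n^-,d_n^+]$. Moreover,*

$$
d_n^\pm\to\frac2\pi(\phi_\pm-\sin\phi_\pm),\qquad \phi_\pm=-\arctan\frac13\pm\arccos\frac{3-2/\pi}{\sqrt{10}} .
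$$

*The two limits are approximately $-0.116$ and $0.007$.*

*Proof.* (a) Theorem 4 covers $\rho\le5/2$, so let $\rho\ge7/2$. Since $\rho|\chi|\ge|\sin\phi|$, equation (4) gives $|\phi|-|\sin\phi|\ge\pi/4$. This forces $|\phi|>\pi/2$, and so $0\le-\cos\phi\le\cos\chi$. By (5), we have $\hat S\ge\cos\chi$, $P\ge\omega_0$ and $A>0$.

If $\phi>0$, then $B\le0$, $M\le1$ and $\omega_0\ge\pi/2$. Hence $\Lambda/P\ge A^2-A+2>0$.

If $\phi<0$, then $n\ge7$ and $r\le1/5$. Hence $B\le2r\le0.4$ and

$$
\frac MP\le\frac1{\omega_0}+\frac1{\cos\chi}<1.76 .
$$

It follows that $\Lambda/P\ge A^2-1.76A+0.96>0$.

(b) At $\rho=n$ we have $\phi=0$, so $P=0$, $M=1$ and $\Lambda=-(1+r)/(1-r)<0$. The expression $\Lambda$ is continuous in $\rho$. By Theorem 3, the loss of stability is regular for nearby $\rho\ne n$.

(c) Put $d=\rho-n$ and let $n\to\infty$. The left side of the second equation in (4) tends to $\phi-\sin\phi$, in $C^1$ as a function of $(\phi,d)$. Thus $\phi(d)$ converges to the solution of $\phi-\sin\phi=\pi d/2$. The convergence is uniform on $[-2,2]$, and is $C^1$ on compact sets that exclude $d=0$.

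By (5), $\Lambda$ tends, in $C^1$ as a function of $(\phi,d)$, to

$$
\frac{3\pi}2(1-\cos\phi)+\frac\pi2\sin\phi-1 .
$$

On $[-\pi,\pi]$ this function has exactly the two simple zeros $\phi_-<0<\phi_+$, and it is negative between them. For large $n$, therefore, $\Lambda$ has exactly two zeros in $d$, with the stated signs and limits. ∎

### 4.4 Delay dual

**Theorem 7.** *The two-flow Delay dual is sub-critical on a non-empty open set of parameters, with $\tau_2/\tau_1$ near $3$ and $C$ slightly below $2D_{max}$.*

*Proof.* Equation (2) has the form treated in Result I, with $G_j(\lambda)=e^{-\lambda}+\xi r^je^{-\lambda\rho}$. At $\xi=1$ its linearization is that of the TCP fair model, up to a rescaling of $k$.

At $\xi=1$ and $\rho=3$, we have $\omega_0=\pi/2$, $k_c=3\pi/4$ and $\Delta'(i\omega_0)=1$. Also

$$
\frac{G_2(0)}{G_1(0)}=\frac56,\qquad \frac{k_cG_2(i\pi)}{\Delta(i\pi)}=\frac5{12}(1+i),\qquad G_2(i\omega_0)=-\frac{8i}9,\qquad G_3(i\omega_0)=-\frac{26i}{27}.
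$$

Formula (8) gives $c_1=\pi(5-12i)/36$, which has positive real part.

Keep $\xi=1$ and move $\rho$ slightly away from $3$. Then $\operatorname{Re}c_1>0$ by continuity, and the loss of stability is regular by Theorem 3. Both properties persist when $\xi$ is slightly larger than $1$. ∎

## 5. Contributions

The table compares our results with those of [4].

| System | In [4] | Proved here |
|---|---|---|
| Fair dual, any $\alpha$, weights and number of flows | not treated | super-critical for $\rho<\rho_*$, and $\rho_*\in(2.5,2.55)$ is sharp |
| Proportional fairness | two flows: super-critical, from a plot | super-critical for all symmetric distributions; can be sub-critical with three flows |
| TCP fairness, two flows | one example of each type | infinitely many sub-critical windows, with their limiting endpoints |
| Delay dual, two flows | one example of each type | sub-critical on an open set |

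Two Proportionally fair flows are always super-critical because their delay distribution is symmetric. For an unrestricted population of flows, all $\alpha$-fair allocations have the same threshold $\rho_*$. Keeping the round-trip times at a link within a factor of $2.5$ guarantees a super-critical bifurcation for every one of them.

The results are local and concern a single link. We have not found a closed form for $\rho_*$, and we have shown that there is exactly one TCP window around $n$ only for large $n$.

## Appendix

**Result I** (Hopf bifurcation; see [10] and [11, Chapter X]). Let $\dot y=F(y_t,k)$ be a smooth scalar retarded equation with $F(0,k)=0$ and characteristic function $\Delta$. Suppose that at $k=k_c$ the roots $\pm i\omega$ are simple, that $\operatorname{Re}\,d\lambda/dk>0$, and that all other roots have negative real part. Put $q(\vartheta)=e^{i\omega\vartheta}$ and

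$$
h_{11}=\frac{D^2F(q,\bar q)}{\Delta(0)},\qquad h_{20}(\vartheta)=\frac{D^2F(q,q)}{\Delta(2i\omega)}\,e^{2i\omega\vartheta},
$$

$$
c_1=\frac{\frac12D^3F(q,q,\bar q)+D^2F(q,h_{11})+\frac12D^2F(\bar q,h_{20})}{\Delta'(i\omega)} .
$$

If $\operatorname{Re}c_1<0$, an orbitally asymptotically stable cycle bifurcates into $k>k_c$. If $\operatorname{Re}c_1>0$, an unstable cycle bifurcates into $k<k_c$.

Both (1) and (2) have the form $\dot y=-k\int\beta(s)^{-1}\big(e^{\beta(s)y(t-s)}-1\big)\,d\mu(s)$, for a finite measure $\mu$. In (1), $\beta\equiv1$. With $G_j(\lambda)=\int\beta^{j-1}e^{-\lambda s}d\mu$, we have $\Delta=\lambda+kG_1$, and the formula becomes

$$
c_1=-\frac{k}{\Delta'(i\omega)}\left[\frac{G_3(i\omega)}2-G_2(i\omega)\left(\frac{G_2(0)}{G_1(0)}+\frac{kG_2(2i\omega)}{2\Delta(2i\omega)}\right)\right]. \tag{8}
$$

In what follows, $\nu$ is a balanced measure supported in an interval

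$$
I=[\theta_-,\theta_+],\qquad 0<\theta_-\le\pi/2,\qquad \theta_+\le2.55\,\theta_- .
$$

The length of $I$ is less than $\pi$.

**Result II.** *The measure $\nu$ is a probability mixture of $\delta_{\pi/2}$ and pair measures supported in $I$.*

*Calculations.* Put $Z=\int_{\theta<\pi/2}\cos\theta\,d\nu=-\int_{\theta>\pi/2}\cos\theta\,d\nu$. If $Z=0$, then $\nu=\delta_{\pi/2}$. Otherwise,

$$
\nu=\nu(\{\pi/2\})\,\delta_{\pi/2}+\frac1Z\iint_{\theta_1<\pi/2<\theta_2}\sin(\theta_2-\theta_1)\,\nu_{\theta_1,\theta_2}\,d\nu(\theta_1)\,d\nu(\theta_2).
$$

Integrating $\sin\theta$ against both sides shows that the mixing weights sum to one. ∎

**Result III.** *The following bounds hold.*

*(i) $1\le M<1.42\,P$.*

*(ii) $\theta_-\,\nu(\mathbb R)<2$.*

*(iii) $B\le0.68$. If $\theta_+\le2.5\,\theta_-$, then $B<0.63$.*

*(iv) If $B>0.63$, then $\theta_+-\theta_->104^\circ$ and $\theta_-<84^\circ$.*

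*Calculations.* The quantities $M$, $P$, $B$ and $\nu(\mathbb R)$ are linear in $\nu$. The measure $\delta_{\pi/2}$ has $M=1$, $P=\pi/2$, $B=0$ and mass one. By Result II, it suffices to consider pair measures with $\theta_2\le2.55\,\theta_1$.

Use the notation of (7), and put $a=\sigma-\zeta=\pi/2-\theta_1$ and $b=\sigma+\zeta$. Then $m=\sin a\sin b$ and $\sigma\le0.775\,\theta_1<69.75^\circ$.

(i) Formula (7) gives $M\ge1$. Let $R=1.42$ and $g(\theta)=(R\theta-1)\tan\theta+\theta$. Then

$$
RP-M=\frac{-\cos\theta_1\cos\theta_2}{\sin(\theta_2-\theta_1)}\,\big(g(\theta_1)-g(\theta_2)\big),
$$

and the prefactor is positive. With $t=\tan\theta$,

$$
\begin{aligned}
g'&=\sec^2\theta\,\big(R\theta+R\sin\theta\cos\theta-\sin^2\theta\big),\\
g''&=2\sec^2\theta\,\big(R+(R\theta-1)t\big),\\
g'''&=2\sec^2\theta\,\big((R\theta-1)(1+3t^2)+3Rt\big).
\end{aligned}
$$

On $(\pi/2,3\pi/2)$ we have $g'>0$. So it suffices to show that $H(\theta)=g(\theta)-g(2.55\,\theta)$ is positive for $90^\circ/2.55<\theta<90^\circ$.

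We first show that $H$ is convex.

- On $(0,\pi/2)$ we have $g''>0$, because $R\theta<1$ implies $t<1$.
- On $[59^\circ,90^\circ)$ we have $g'''>0$, because both terms are positive.
- On $(\pi/2,3\pi/2)$ we have $g'''>0$, because $1+3t^2\ge2\sqrt3\,|t|$ and $2\sqrt3\,(R\pi/2-1)>4.262>3R$.

Evaluating $g''$ at interval endpoints therefore gives the following bounds.

| Range of $\theta$ | $g''(\theta)$ exceeds | $2.55^2\,g''(2.55\,\theta)$ is below |
|---|---|---|
| up to $59^\circ$ | $0$ | $0$ |
| $59^\circ$ to $68^\circ$ | $16.4$ | $13.8$ |
| $68^\circ$ to $78^\circ$ | $44.3$ | $40.3$ |
| $78^\circ$ to $90^\circ$ | $268$ | $214$ |

Hence $H''>0$. At $70^\circ$,

$$
H=3.2407-3.0258>0.21,\qquad H'=11.183-11.192\in(-0.02,0).
$$

The tangent line at $70^\circ$ is positive on the whole range. So $H>0$.

(ii) The mass of the pair measure is $\cos a+\sin a\tan\sigma$. Also

$$
\tan\sigma\le\frac1{\pi/2-\sigma}\le\frac1{0.353+0.775a}.
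$$

Consequently,

$$
\theta_1\,\nu(\mathbb R)\le(1.571-a)\,\frac{0.353+1.775a}{0.353+0.775a}<2 .
$$

The last inequality follows from $1.775a^2-0.886a+0.151>0$, which holds because the discriminant is negative.

(iii) If $\zeta\le0$, then $B\le0$. For fixed $\zeta>0$, $B$ increases with $\sigma$. The constraint $\theta_2\le\rho\theta_1$ reads $\sigma\le\varepsilon(\pi/2+\zeta)$, where $\varepsilon=(\rho-1)/(\rho+1)$. We may therefore take $\sigma=\varepsilon(\pi/2+\zeta)$, with $0<\zeta<(\rho-1)\pi/4$.

Let $\ell(\zeta)=\ln B=\ln(2\sin\zeta\sin a\sin b/\cos\sigma)$. Then

$$
\ell'=\cot\zeta-(1-\varepsilon)\cot a+(1+\varepsilon)\cot b+\varepsilon\tan\sigma .
$$

Since $\sec^2 69.75^\circ<8.35$ and $\varepsilon\le31/71$,

$$
\ell''\le-1-(1-\varepsilon)^2-(1+\varepsilon)^2+8.35\,\varepsilon^2<-1.7 .
$$

For any $\zeta_0$, it follows that $B\le B(\zeta_0)\exp\big(\ell'(\zeta_0)^2/3.4\big)$.

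- For $\rho=2.5$, take $\zeta_0=36^\circ$. Then $B(\zeta_0)=0.6180$ and $\ell'(\zeta_0)=0.208$, so $B<0.627$.
- For $\rho=2.55$, take $\zeta_0=39.575^\circ$. Then $B(\zeta_0)=0.6724$ and $\ell'(\zeta_0)=-0.126$, so $B<0.677$.

(iv) Some pair measure in the mixture has $B>0.63$. Maximizing (7) over $\sin\zeta$ gives

$$
B\le\frac4{3\sqrt3}\,\frac{\sin^3\sigma}{\cos\sigma},
$$

which is below $0.62$ when $\sigma\le52^\circ$. Also $B\le2\sin a/\cos69.75^\circ$, which is below $0.61$ when $a\le6^\circ$. This pair therefore has $\theta_2-\theta_1>104^\circ$ and $\theta_1<84^\circ$. ∎

**Result IV.** *Suppose that $\Lambda(\nu)\le0$.*

*(i) Then $B>0.63$, $67^\circ<\theta_-<84^\circ$ and $\theta_+-\theta_->104^\circ$.*

*(ii) The pair measure $\nu_0=\nu_{\theta_-,\theta_+}$ satisfies $\Lambda(\nu_0)\le0$. The inequality is strict if $\nu\ne\nu_0$.*

*Calculations.* (i) Put $\gamma=M/P$, which lies in $(0,1.42)$ by Result III(i). Define

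$$
\Phi(A,B)=A^2-\gamma A+(1-B)(2-B).
$$

The hypothesis is $\Phi(A,B)\le0$, or equivalently

$$
(2A-\gamma)^2+4(1-B)(2-B)\le\gamma^2<2.0164 .
$$

Since $4(0.37)(1.37)=2.0276$, we must have $B>0.63$. Result III(iv) now applies, and $\theta_->104^\circ/1.55>67^\circ$. This proves (i).

For later use, $B\le0.68$ gives $4(1-B)(2-B)\ge1.6896$. Together with (i), this yields

$$
\gamma>1,\qquad |2A-\gamma|<0.58,\qquad I\subset(67^\circ,215^\circ),\qquad 238^\circ<\theta_-+\theta_+<299^\circ. \tag{9}
$$

(ii) A subscript $0$ will denote the quantities belonging to $\nu_0$. For a function $f$ on $I$, let $Lf$ be the linear combination of $\cos\theta$ and $\sin\theta$ that agrees with $f$ at $\theta_\pm$. Both measures are balanced, so

$$
\int f\,d\nu-\int f\,d\nu_0=\int(f-Lf)\,d\nu. \tag{10}
$$

*Step 1: comparison of $M/P$.* Take $f=\gamma\theta\sin\theta-\sin\theta+\theta\cos\theta$, so that $\int f\,d\nu=\gamma P-M=0$. We have

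$$
f''+f=2(\gamma\cos\theta-\sin\theta).
$$

Since $45^\circ<\arctan\gamma<55^\circ$, this is non-positive on $[55^\circ,225^\circ]$, which contains $I$. On an interval shorter than $\pi$, the Dirichlet Green function of $-d^2/d\theta^2-1$ is non-negative. Hence $f\ge Lf$, and (10) gives

$$
M_0-\gamma P_0\ge0. \tag{11}
$$

*Step 2: comparison of the second harmonic.* Take $f=e^{2i\theta}$. Put $\sigma=(\theta_+-\theta_-)/2$ and $v=\theta-(\theta_-+\theta_+)/2$, so that $|v|\le\sigma$. Then

$$
f-Lf=e^{i(\theta_-+\theta_+)}(\cos v-\cos\sigma)\big(2e^{iv}+\sec\sigma\big).
$$

Indeed, the right side vanishes at $v=\pm\sigma$, and on expansion it differs from $f$ by a combination of $\cos v$ and $\sin v$.

The last factor has argument at most $30^\circ$ in absolute value, because

$$
\frac{2|\sin v|}{2\cos v+\sec\sigma}\le\frac{2|\sin v|}{2\cos v+\sec v}=\frac{|\sin2v|}{2+\cos2v}\le\frac1{\sqrt3}.
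$$

By (9), $f-Lf$ therefore takes its values in the convex sector of half-angle $62^\circ$ about the negative imaginary axis. It is non-zero in the interior of $I$.

Put $e=A_0-A$ and $d=B_0-B$. The left side of (10) equals $e-id$. Since $\tan62^\circ<2$, we obtain

$$
|e|\le2d .
$$

Moreover, $d>0$ unless $\nu$ is carried by the endpoints of $I$, in which case $\nu=\nu_0$.

*Step 3: conclusion.* We have $0.63<B\le B_0\le0.68$, so $d\le0.05$. Using (9),

$$
\begin{aligned}
\Phi(A_0,B_0)-\Phi(A,B)&=e(2A-\gamma)+e^2-d(3-B-B_0)\\
&\le(1.16+0.2-1.64)\,d=-0.28\,d .
\end{aligned}
$$

Thus $\Phi(A_0,B_0)\le-0.28\,d\le0$. As $B_0<1$, this forces $A_0>0$. Finally, by (11),

$$
\Lambda(\nu_0)=P_0\,\Phi(A_0,B_0)-A_0(M_0-\gamma P_0)\le-0.28\,P_0\,d .
$$

Since $P_0>0$, this proves (ii). ∎

## References

[1] F. Kelly, Fairness and stability of end-to-end congestion control, *European Journal of Control* 9 (2003) 159–176.

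[2] F. Paganini, J. Doyle, S. Low, Scalable laws for stable network congestion control, *Proc. IEEE Conference on Decision and Control*, 2001.

[3] G. Raina, Local bifurcation analysis of some dual congestion control algorithms, *IEEE Transactions on Automatic Control* 50 (2005) 1135–1146.

[4] Abuthahir, G. Raina, Stability and non-linear dynamics of Dual congestion control schemes with two delays, arXiv:1906.07261 (2019).

[5] I. Balázs, G. Röst, Hopf bifurcation and period functions for Wright type delay differential equations, arXiv:1801.04325 (2018).

[6] R. D. Braddock, P. van den Driessche, On a two lag differential delay equation, *Journal of the Australian Mathematical Society, Series B* 24 (1983) 292–317.

[7] M. M. Rao, K. L. Preetish, Stability and Hopf bifurcation analysis of the delay logistic equation, arXiv:1211.7022 (2012).

[8] J. Bélair, S. A. Campbell, Stability and bifurcations of equilibria in a multiple-delayed differential equation, *SIAM Journal on Applied Mathematics* 54 (1994) 1402–1424.

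[9] X. Li, S. Ruan, J. Wei, Stability and bifurcation in delay-differential equations with two delays, *Journal of Mathematical Analysis and Applications* 236 (1999) 254–280.

[10] B. D. Hassard, N. D. Kazarinoff, Y.-H. Wan, *Theory and Applications of Hopf Bifurcation*, Cambridge University Press, 1981.

[11] O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel, H.-O. Walther, *Delay Equations: Functional-, Complex-, and Nonlinear Analysis*, Springer, 1995.

[12] H. W. Stech, Hopf bifurcation calculations for functional differential equations, *Journal of Mathematical Analysis and Applications* 109 (1985) 472–491.

[13] S. Bernard, F. Crauste, Optimal linear stability condition for scalar differential equations with distributed delay, arXiv:1405.7333 (2014).

[14] R. Miyazaki, Characteristic equation and asymptotic behavior of delay-differential equation, *Funkcialaj Ekvacioj* 40 (1997) 471–481.
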